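\documentclass[10pt,conference,a4paper]{IEEEtran}
\usepackage{times,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\pat}{\bar{w}}
\newcommand{\parikh}{\mathsf{Parikh}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\Move}{\mathsf{Move}}
\newcommand{\ctop}{\mathit{top}}
\newcommand{\cbot}{\mathit{bottom}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vg}{\mathbf{g}}
\newcommand{\vz}{\mathbf{z}}

\begin{document}
\title{An Elementary Proof of Perfection\\ modulo Bounded Expressions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A class of languages is \emph{perfect modulo bounded expressions} if, inside
every language $w_1^*\cdots w_n^*$, it is closed under Boolean operations and
has a decidable emptiness problem. Esparza, Ganty and Majumdar proved that
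multi-head pushdown automata define such a class. They showed that emptiness is
coNEXPTIME-complete, and coNP-complete when the $w_i$ are letters, and they
bounded the cost of complementation.

We give a short proof of their theorem that assumes only Cramer's rule and the
hardness of tiling a square. One family of linear systems yields both upper
bounds for emptiness, as well as complement automata one exponential smaller
than the original ones. One reduction, built on a three-line recursive
procedure, yields both lower bounds.
\end{abstract}

\section{Introduction}

In automata-theoretic model checking, a program and its specification are both
languages, and correctness is an inclusion or a disjointness between them. Both
questions can be answered in any class that is effectively closed under Boolean
operations and has a decidable emptiness problem. Esparza, Ganty and Majumdar
\cite{EGM} call such a class \emph{perfect}. Recursion puts perfection out of
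reach, since one cannot decide whether two context-free languages meet. Bounded
verification \cite{EG} avoids this obstacle by inspecting only the executions
that match a \emph{bounded expression} $w_1^*\cdots w_n^*$.

The main theorem of \cite{EGM} says that \emph{multi-head pushdown automata}
(MHPDA) become perfect when all languages are intersected with a bounded
expression, at the following costs.
\begin{itemize}
\item Emptiness is coNEXPTIME-complete, and hard already for $(01)^*$. It is
coNP-complete for \emph{letter-bounded} expressions, whose words $w_i$ are
single letters, and hard already for $b^*$.
\item Union and intersection are polynomial. Complementation is at most triply
exponential, and at most doubly exponential for letter-bounded expressions.
\end{itemize}
The original proof passes through multi-tape automata, a contraction of the
$w_i$, an indexed shuffle and a grammar to an existential Presburger formula.
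It then calls on the NP bound for such formulas and on quantifier elimination.
Letter-bounded expressions need a second construction, with exponentially many
automata. One lower bound is imported from \cite{EG}. The other comes from
succinct knapsack, and programs the automaton to copy registers, evaluate
circuits, and count down a binary number held on the stack.

In this paper we prove the whole theorem more directly, by three changes.

First, we describe an input by the number of times it traverses each edge of a
finite automaton, instead of by the exponents of the $w_i$. This automaton can
be taken deterministic, so different heads need not agree on how to factor the
input. Acceptance becomes solvability of a system of linear equations, and the
letter-bounded case differs only in the size of the system.

Second, we look at the lexicographically least solution of the system. By a
short exchange argument it is an affine function of the right-hand side, with
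small coefficients. This one fact gives both upper bounds for emptiness
(Theorem~\ref{thm:upper}), and presents the complement as an intersection of
one-counter languages (Theorem~\ref{thm:comp}).

Third, we observe that all vertical constraints of a tiling amount to a single
equality of integers, which two heads can test. This gives both lower bounds
(Theorem~\ref{thm:lower}).

We also recover the Presburger formula on which the applications in \cite{EGM}
rest (Remark~\ref{rem:formula}). We do not revisit those applications, or the
separate result of \cite{EGM} on unbounded regular languages.

\smallskip\noindent\emph{Related work.}
Decidability of emptiness is due to Ibarra \cite{Ibarra}. Hague and Lin
\cite{HL} reduce a related model, pushdown systems with reversal-bounded
counters, to existential Presburger arithmetic. From \cite{EGM} we keep the
product with one finite automaton per head, the observation that this product
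changes state rarely in the letter-bounded case, the use of heads on $(01)^*$ as
bits, and the comparison of two heads at the endmarker.

Our three lemmas have known ancestors, and we prove each in full. The growth
argument in Lemma~\ref{lem:guide} belongs to the classical theory of bounded
regular sets \cite{GS66}. Cadilhac, Finkel and McKenzie \cite{CFM} describe
bounded languages by constraints on the edge counts of deterministic automata;
see also \cite{IS}. Lemma~\ref{lem:tree} is due to Esparza \cite{Esparza}, and
underlies the formula of Verma, Seidl and Schwentick \cite{VSS}.
Lemma~\ref{lem:affine}, and the idea of enumerating its affine maps, are due to
Haase et al.\ \cite{HKMMZ}, who treat inequalities using faces and cones of
polyhedra. Our proof is instead a variant of the exchange that makes the periods
of a semilinear set independent \cite{GS64}. The saving of one exponential in
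complementation can also be obtained by inserting the quantifier elimination of
\cite{HKMMZ} into \cite{EGM}.

\section{Preliminaries}

\noindent\emph{Language theory.}
Finite automata (NFA) have no $\varepsilon$-moves, and deterministic ones may be
partial. We call their transitions \emph{edges}. For a path $\rho$, the vector
$\parikh(\rho)$ records how often $\rho$ uses each edge. Derivation trees of a
context-free grammar are complete: no leaf is a nonterminal. We write $[i,j]$
for the set of integers from $i$ to $j$.

\smallskip\noindent\emph{Bounded expressions.}
We write $\pat=w_1^*\cdots w_n^*$, where the $w_i\in\Sigma^*$ are nonempty, both
for the expression and for its language. Its size is $|\pat|=1+\sum_i|w_i|$. The
words $w_i$ need not be distinct.

\smallskip\noindent\emph{Tilings.}
A \emph{tile} has a top, a bottom, a left and a right colour, and colours are
natural numbers. An instance of the \emph{tiling problem} consists of a finite
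set of tiles, a \emph{seed} tile, and a number $N$. It asks for tiles $t_{ij}$
from the set, for rows $i$ and columns $j$ in $[0,N-1]$, such that $t_{00}$ is
the seed, touching sides have equal colours, and all sides on the border of the
square have colour $0$. The problem is NP-complete when $N$ is given in unary,
and NEXPTIME-complete when $N=2^\ell$ and $\ell$ is given in unary
\cite{vEB}, \cite[Sect.~3.2]{Sch}.

\section{Models}

\begin{definition}
A \emph{$d$-head pushdown automaton} $M$ over $\Sigma$ has finitely many states,
among them an initial state $s_0$ and a final state $s_f$. Each of its finitely
many transitions pushes a stack symbol, pops a given stack symbol, or reads a
given $\sigma\in\Sigma\cup\{\$\}$ with a given head $h\in[1,d]$.

On input $x$ all heads start on the first symbol of $x\$$. A read requires
$\sigma$ to be under head $h$, and moves that head one cell to the right. We
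have $x\in L(M)$ if some run leads from $s_0$ to $s_f$, starts and ends with an
empty stack, and reads all of $x\$$ with every head. The size $|M|$ is the total
number of states, transitions, letters and heads.
\end{definition}

This is a normal form of the model in \cite{EGM}. There a transition pops a
symbol, reads at most one symbol and pushes a word, and acceptance ignores the
stack. Splitting the transitions, pushing the initial stack symbol first and
emptying the stack last gives our form with linear blowup. The converse
translation is polynomial: keep a marker at the bottom of the stack, and give
each read a state of its own.

\section{Emptiness modulo Bounded Expressions}

Fix a $d$-head automaton $M$ and a bounded expression $\pat$ over $\Sigma$. In
Section~\ref{sec:grammar} we let each head choose its own word of $\pat$, and
describe the resulting runs by a grammar. In Section~\ref{sec:eq} linear
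equations force the heads to choose the same word.

\subsection{From $M$ and $\pat$ to a grammar}\label{sec:grammar}

A \emph{guide} is an NFA for $\pat\$$, with one initial and one final state, in
which distinct accepting paths have distinct Parikh images.

\begin{lemma}\label{lem:guide}
One can construct
\begin{enumerate}
\item[(a)] a guide with $|\pat|$ states;
\item[(b)] a deterministic guide with at most $2^{|\pat|}$ states;
\item[(c)] if $\pat$ is letter-bounded, a deterministic guide with $|\pat|$
states whose only simple cycles are self-loops.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
(a) Take a final state and the states $(i,j)$ with $j\in[1,|w_i|]$. Edges
entering $(i,j)$ carry the $j$-th letter of $w_i$, and edges entering the final
state carry $\$$. For $j<|w_i|$ there is an edge from $(i,j)$ to $(i,j+1)$. From
$(i,|w_i|)$ there are edges to the final state and to every $(i',1)$ with
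$i'\ge i$. The initial state is $(1,|w_1|)$. There is exactly one accepting path
for each factorization $w_1^{k_1}\cdots w_n^{k_n}\$$, and $k_i$ is the number of
times it enters $(i,|w_i|)$. So the Parikh image determines the path.

(b) Apply the subset construction to (a). Suppose that two distinct accepting
paths have the same Parikh image. After a common prefix they leave some state
$p$ by different edges. Each path must later use the edge chosen by the other,
so both return to $p$. By determinism, the labels $u,u'$ of these two cycles
begin with different letters. Hence there are words $x,x'$ such that $\pat\$$
contains $x\{uu',u'u\}^t x'$ for every $t$, which is a set of $2^t$ words of
length $O(t)$. But $\pat$ has at most $(\ell+1)^n$ words of length at most
$\ell$, a contradiction.

(c) Take the states $1,\dots,n$, with $1$ initial, and a final state. From $i$,
a letter $\sigma$ leads to the least $j\ge i$ with $w_j=\sigma$, if there is
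one, and $\$$ leads to the final state. The argument of (b) shows that this is a
guide.
\end{IEEEproof}

Let $W$ be one of these guides, with states $Q$ and edges $E$. We define a
pushdown system $P$ that has no input but produces output. Its states are the
pairs of a state of $M$ and a vector in $Q^d$. It copies the pushes and pops of
$M$, leaving the vector unchanged. When $M$ reads $\sigma$ with head $h$, the
system moves component $h$ along an edge $e$ labelled $\sigma$ and outputs
$(h,e)$. Let $c_0$ be the state in which $M$ and all components are initial, and
$c_f$ the state in which all are final.

The grammar $G$ is the textbook one for $P$. It has a nonterminal $X_{c,c'}$ for
each pair of states, the axiom $X_0=X_{c_0,c_f}$, and the rules
\begin{align*}
X_{c,c}&\to\varepsilon,\\
X_{c,c'}&\to(h,e)\,X_{c_1,c'}
  &&\text{if $c\to c_1$ outputs $(h,e)$,}\\
X_{c,c'}&\to X_{c_1,c_2}X_{c_3,c'}
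  &&\text{if $c\to c_1$ pushes a symbol}\\
  &&&\text{that $c_2\to c_3$ pops.}
\end{align*}
A nonempty run between empty stacks begins with a read, or with a push that has
a matching pop. By induction, the derivation trees of $X_{c,c'}$ describe
exactly the runs from $c$ to $c'$ between empty stacks. The yield of a tree is
the output of its run, and the run visits every state named in the tree.

Put $V=|Q|^d$ for guides (a) and (b), and $V=d|Q|$ for guide (c). A run visits
at most $V$ vectors; for (c) this holds because each component changes at most
$|Q|-1$ times. A rule of each of the three kinds is specified by at most three
states or transitions of $M$ and three vectors. Therefore $G$ has at most
$3(|M||Q|^d)^3$ rules, and \emph{any one derivation tree uses at most
$3(|M|V)^3$ of them}.

\subsection{From the grammar to linear equations}\label{sec:eq}

A set $U$ of rules is \emph{connected} if every nonterminal occurring in it is
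reachable from $X_0$, where a rule of $U$ leads from its left side to the
nonterminals on its right side. A vector $\vy=(y_r)_{r\in U}$ is \emph{balanced}
if, counting each rule $r$ with multiplicity $y_r$, the axiom occurs once more
on left sides than on right sides, and every other nonterminal occurs equally
often on both.

\begin{lemma}\label{lem:tree}
Let $\vy$ be a vector of positive integers indexed by $U$. Some derivation tree
of $X_0$ uses each $r\in U$ exactly $y_r$ times, and no other rule, iff $U$ is
connected and $\vy$ is balanced.
\end{lemma}
\begin{IEEEproof}
Necessity is clear. For the converse, lay out $y_r$ copies of each rule $r$ as
trees of height one. Add a tree with a fresh root $\top$ and the single leaf
$X_0$. Call a leaf labelled $X$ an \emph{$X$-slot}. Balance says that there are
as many trees with root $X$ as $X$-slots, and plugging such a tree into such a
slot preserves this. We treat the nonterminals by decreasing distance from
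$X_0$. Treating $X$ means plugging in all trees with root $X$, as follows.

Call an $X$-slot \emph{outer} if the root of its tree is not $X$. There is an
outer slot: below $\top$ if $X=X_0$, and otherwise in a copy of a rule whose
left side is closer to $X_0$, hence not yet treated. First plug into outer
slots, one by one, those trees with root $X$ that contain an $X$-slot. Each of
them uses one outer slot and supplies at least one, so we never get stuck. Now
all $X$-slots are outer, and the remaining trees with root $X$ fill them
exactly.

In the end only the tree with root $\top$ is left, and it has no slots.
\end{IEEEproof}

Call $U$ \emph{admissible} if it is connected and $|U|\le 3(|M|V)^3$. Let
$\out_h(\vy)$ be the vector, indexed by $E$, whose entry at $e$ is the sum of
the $y_r$ over the rules $r\in U$ that output $(h,e)$. Consider the linear
system
\begin{equation}\label{eq:sys}
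\vy\text{ is balanced},\qquad \out_1(\vy)=\dots=\out_d(\vy).
\end{equation}
From now on, a \emph{solution} is a solution in positive integers.

\begin{proposition}\label{prop:sys}
$L(M)\cap\pat\ne\emptyset$ iff \eqref{eq:sys} has a solution for some admissible
$U$. Moreover, if $\rho$ is an accepting path of $W$ labelled $x\$$, then
$x\in L(M)$ iff, for some admissible $U$, there is a solution with
$\out_1(\vy)=\parikh(\rho)$.
\end{proposition}
\begin{IEEEproof}
Given an accepting run of $M$ on $x$, let every component follow $\rho$. This is
a run of $P$ from $c_0$ to $c_f$, and its derivation tree provides $U$ and
$\vy$.

Conversely, by Lemma~\ref{lem:tree} a solution gives a run of $P$ from $c_0$ to
$c_f$ between empty stacks. In this run, component $h$ follows an accepting path
with Parikh image $\out_h(\vy)$. Since $W$ is a guide, the $d$ paths coincide.
So all heads read the same word of $\pat\$$, and the run projects to an
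accepting run of $M$. If $\out_1(\vy)=\parikh(\rho)$, the common path is $\rho$.
\end{IEEEproof}

Put $m=11(|M|V)^3$. The systems of Proposition~\ref{prop:sys} have at most $m$
unknowns and at most $3|U|+1+d|E|\le m$ equations. The coefficients of the
unknowns lie in $[-2,2]$. Put $\Delta=(2m)^m$ and $K=3m^2\Delta^2$.

\begin{lemma}\label{lem:affine}
Let $A$ be a matrix with at most $m$ rows, at most $m$ columns, and entries in
$[-2,2]$. If $A\vy=\vb$ has a solution, it has one of the form
$\vy=(D\vb+\vg)/q$, where $q\in[1,K]$ and the matrix $D$ and the vector $\vg$
have entries in $[-K,K]$.
\end{lemma}
\begin{IEEEproof}
Every minor of $A$ has absolute value at most $\Delta$. Let $\vy$ be the
lexicographically least solution, and let $J=\{j\mid y_j>\Delta\}$.

The columns indexed by $J$ are linearly independent. Otherwise Cramer's rule,
applied to a minimal dependent subset, gives an integer vector
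$\vz\ne\mathbf 0$ supported in $J$, with $A\vz=\mathbf 0$ and entries in
$[-\Delta,\Delta]$. Then $\vy+\vz$ and $\vy-\vz$ are both solutions, and one of
them is lexicographically smaller than $\vy$.

So these columns and some $|J|$ rows form an invertible submatrix $C$. Let
$q=|\det C|$, and let $D$ be $qC^{-1}$ padded with zeros (if $J$ is empty, $q=1$
and $D=0$). By Cramer's rule, $D$ has entries in $[-\Delta,\Delta]$. Let $\vy'$
be $\vy$ with the entries in $J$ set to $0$. Then $q(\vy-\vy')=D(\vb-A\vy')$, so
we can take $\vg=q\vy'-DA\vy'$. Its entries have absolute value at most
$\Delta^2+2m^2\Delta^2\le K$.
\end{IEEEproof}

\subsection{Complexity}

\begin{theorem}\label{thm:upper}
Emptiness of $L(M)\cap\pat$ is in coNEXPTIME. It is in coNP if $\pat$ is
letter-bounded or $d$ is fixed.
\end{theorem}
\begin{IEEEproof}
Guess an admissible $U$ and a solution of \eqref{eq:sys}, and check them. Each
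rule is checked directly against $M$ and $W$, without building $G$. The
right-hand sides of \eqref{eq:sys} are $0$ or $1$, so by Lemma~\ref{lem:affine}
entries up to $(m+1)K$ suffice. These have $O(m\log m)$ bits, and the algorithm
runs in time polynomial in $m$. Finally, $V=|\pat|^d$ for guide (a) and
$V=d|\pat|$ for guide (c).
\end{IEEEproof}

\begin{remark}\label{rem:formula}
Guide (a) also gives the existential Presburger formula $\Psi(k_1,\dots,k_n)$ of
\cite[Thm.~2]{EGM}. Quantify a variable $y_r\ge0$ for every rule of $G$ and a
rank for every nonterminal. State \eqref{eq:sys}, and that $k_i$ is the sum of
$\out_1(\vy)$ over the edges entering $(i,|w_i|)$. State also that every
$X\ne X_0$ that is the left side of a rule with $y_r>0$ occurs on the right of a
rule with $y_{r'}>0$ whose left side has smaller rank than $X$. For balanced
$\vy$, such ranks exist iff the support of $\vy$ is connected. By the proof of
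Proposition~\ref{prop:sys}, $\Psi$ holds iff
$w_1^{k_1}\cdots w_n^{k_n}\in L(M)$. Each rule is mentioned a constant number of
times, so $\Psi$ has size $O(|M|^3|\pat|^{3d})$.
\end{remark}

\begin{theorem}\label{thm:lower}
Emptiness of MHPDA is coNP-hard modulo $b^*$ and coNEXPTIME-hard modulo
$(01)^*$.
\end{theorem}
\begin{IEEEproof}
Take a tiling instance, and rename its nonzero colours so that all colours lie
in $[0,\beta-1]$, with $\beta\ge2$ linear in the number of tiles. We write a
recursive program that accepts some input iff the instance has a tiling.

The program has two heads $H,H'$ and two counters $i,j$ modulo $N$, initially
$0$. A counter can be incremented and decremented, and reports when it wraps
around. Hence it can be compared with $0$ and $N-1$, and the \emph{address}
$a=iN+j$ behaves as such a counter modulo $N^2$. For a head $Z$, the procedure
$\Move(Z)$ is:
\begin{quote}
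decrement $a$;\\
if $a$ wrapped, read a letter with $Z$, else call $\Move(Z)$ $\beta$ times;\\
increment $a$.
\end{quote}
By induction on $a$, it advances $Z$ by $\beta^a$ cells and restores $a$. The
main loop does the following for $a=0,\dots,N^2-1$.
\begin{enumerate}
\item Guess a tile $t_{ij}$. Check the seed condition, the left, right and
bottom borders, and, if $j>0$, the match with the previous tile.
\item Call $\Move(H)$ exactly $\ctop(t_{ij})$ times.
\item Increment $i$, call $\Move(H')$ exactly $\cbot(t_{ij})$ times, and
decrement $i$.
\end{enumerate}
After the loop, $H$ and $H'$ have advanced by
\[
\sum_{i\ge0,\,j}\ctop(t_{ij})\,\beta^{iN+j}
\quad\text{and}\quad
\sum_{i\ge1,\,j}\cbot(t_{i-1,j})\,\beta^{iN+j}
\]
cells. By uniqueness of expansions in base $\beta$, these numbers are equal iff
the top border has colour $0$ and all vertical neighbours match. These are
exactly the conditions not checked in step~1. The program now reads with $H$ and
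$H'$ in turn, and accepts if they meet $\$$ in the same round. It rejects if a
head meets $\$$ during the main loop. Thus an accepting run yields a tiling, and
a tiling yields an accepting run on every sufficiently long input.

The stack holds the pending calls, each with a loop index at most $\beta$. It
remains to store $i$ and $j$. If $N$ is given in unary, they fit in the finite
control, and the input can be taken from $b^*$.

If $N=2^\ell$, take the input from $(01)^*$ and use $\ell$ further heads for
each counter, one per bit. The bit is the letter under the head, so a read
returns the bit and flips it. To increment, read these heads from the least
significant one upwards, stopping after the first $0$. To decrement, stop after
the first $1$. The counter wraps iff no such letter is found. These heads are
run off the tape just before acceptance.

In both cases the automaton is built in polynomial time.
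\end{IEEEproof}

\section{Closure under Boolean operations}

\begin{proposition}\label{prop:bool}
MHPDA for the union and the intersection of given MHPDA can be built in
polynomial time. For the intersection, the size is linear in the sum of the
given sizes.
\end{proposition}
\begin{IEEEproof}
Give the automata disjoint states, heads and stack alphabets. For the
intersection, run them one after another. For the union, choose one, run it, and
run the other heads off the tape.
\end{IEEEproof}

A guide is a one-head automaton for $\pat$, so the same holds modulo $\pat$.

\begin{theorem}\label{thm:comp}
One can construct an MHPDA for $\pat\setminus L(M)$ whose size is at most doubly
exponential in $|M|+|\pat|$, and at most exponential if $\pat$ is
letter-bounded.
\end{theorem}
\begin{IEEEproof}
Let $W$ be guide (c) if $\pat$ is letter-bounded, and guide (b) otherwise. Each
$x\in\pat$ has a unique accepting path $\rho_x$ labelled $x\$$. Write
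\eqref{eq:sys}, together with $\out_1(\vy)=\parikh(\rho_x)$, as
$A_U\vy=\vb_U(x)$. The matrix does not depend on $x$, and each entry of
$\vb_U(x)$ is $0$, $1$, or a fixed entry of $\parikh(\rho_x)$.

A \emph{candidate} is an admissible $U$ together with a triple $D,\vg,q$ within
the bounds of Lemma~\ref{lem:affine}. It \emph{fails} on $x$ if $\vz/q$ is not a
solution of this system, where $\vz=D\vb_U(x)+\vg$. By
Proposition~\ref{prop:sys} and Lemma~\ref{lem:affine}, a word $x\in\pat$ lies
outside $L(M)$ iff every candidate fails on it.

Failure means that some entry of $\vz$ is not a positive multiple of $q$, or
that some entry of $A_U\vz-q\vb_U(x)$ is nonzero. Each of these entries has the
form
\[
\lambda_0+\sum_{e\in E}\lambda_e\,\parikh(\rho_x)_e,
\]
with integer coefficients of absolute value $O(m^2K)$ that do not depend on $x$.
So the words of $\pat$ on which a given candidate fails are accepted by a
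one-head automaton of size polynomial in $m$ and $K$. This automaton guesses an
entry and runs $W$, using the stack as a signed unary counter. The counter
starts at $\lambda_0$, and every edge $e$ adds $\lambda_e$. At the end the
automaton empties the stack, which reveals the sign of the entry and its residue
modulo $q$.

The intersection of $W$ and all these automata accepts $\pat\setminus L(M)$. The
grammar has $2^{m^{O(1)}}$ rules and $|U|\le m$, so there are $2^{m^{O(1)}}$
admissible sets. Each comes with at most $(2K+1)^{m^2+m+1}$ triples. By
Proposition~\ref{prop:bool}, the intersection has size $2^{m^{O(1)}}$. Finally,
$m=11(|M|V)^3$, where $V\le2^{d|\pat|}$ for guide (b) and $V=d|\pat|$ for guide
(c).
\end{IEEEproof}

\section{Conclusions}

Theorems~\ref{thm:upper}--\ref{thm:comp} and Proposition~\ref{prop:bool} show
that MHPDA are perfect modulo bounded expressions, within all the bounds listed
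in the introduction. Every upper bound for emptiness and complementation is
governed by one number, the number $V$ of guide vectors that a run can visit.

The authors of \cite{EGM} ask whether their bounds for complementation are
tight. By Theorem~\ref{thm:comp} they are not. We leave open whether the doubly
exponential bound for arbitrary bounded expressions can be lowered further.

\end{document}
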